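# Tight Rank–Error Tradeoffs for ℓ₀ Low-Rank Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an $m\times n$ matrix $A$ over a field, $\ell_0$ low-rank approximation asks for a matrix of rank at most $k$ that differs from $A$ in as few entries as possible. When $k$ is part of the input, the best previous polynomial-time algorithm returns a matrix of rank $O(k\log n)$ with approximation ratio $O(k^2\log k)$. For every $0\le s\le k$, we obtain rank $k+s$ and ratio $O(k^2/(s+1))$ in $\tilde O(kmn)$ operations, over any field. This gives ratio $O(k^2)$ with no increase in rank, and ratio $O(k)$ with rank $2k$. Over $\mathbb F_2$, we show that the entire tradeoff is optimal up to a factor $k^{\varepsilon}$, assuming the hardness of low-noise Learning Parity with Noise.

## 1. Introduction

Let $\mathbb F$ be a field, and let $\|M\|_0$ be the number of nonzero entries of $M$. For $A\in\mathbb F^{m\times n}$ and $k\ge1$, put
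$$\mathrm{OPT}_k=\min\{\|A-L\|_0:\operatorname{rank}L\le k\}.$$
This is the rank-$k$ *rigidity* of $A$. It is also the objective of robust PCA with arbitrary sparse corruptions. A matrix $B$ has *ratio* $\alpha$ if $\|A-B\|_0\le\alpha\,\mathrm{OPT}_k$. Bicriteria algorithms may return $B$ of rank larger than $k$.

### Previous results

Bringmann, Kolev and Woodruff [BKW17] gave the first polynomial-time guarantee for general $k$ over the reals: rank $O(k\log(n/k))$ and ratio $O(k^2\log(n/k))$. Song, Woodruff and Zhong [SWZ19] improved the ratio to $O(k^2\log k)$, with rank $O(k\log n)$. To our knowledge, this is the best previous guarantee in time polynomial in $m$, $n$ and $k$.

The known algorithms that keep the rank at $k$ take time at least exponential in $k$.

- Over $\mathbb R$, [BKW17] obtain ratio $O(k^2)$ in time $n^{O(k)}\mathrm{poly}(m)$. Cohen-Addad et al. [CFG+24] obtain ratio $1+\varepsilon$ in time $(mn)^{2^{\mathrm{poly}(k/\varepsilon)}}$.
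- Over $\mathbb F_2$, Dan et al. [DHJ+18] obtain ratio $O(k)$ in time $(mn)^{O(k)}$. Ban et al. [BBB+19] and Fomin et al. [FGL+19] give approximation schemes for fixed $k$.

When $k$ is part of the input, the real problem is NP-hard to approximate within $\Omega(\log n)$ [CFG+24]. Alekhnovich [Ale03] showed that rigidity over $\mathbb F_2$ is hard to estimate under assumptions on noisy linear equations.

### New results

Call $B$ an *$r$-row approximation* of $A$ if all rows of $B$ lie in the span of some set of at most $r$ rows of $A$. Such a matrix has rank at most $r$. Transposing gives the corresponding statements for columns.

We count field operations and operations on indices, and $\tilde O$ hides polylogarithmic factors. For rational inputs, all numbers computed have polynomial bit length.

**Theorem 1.** Let $k\ge1$ and $s\ge0$ be integers. Over any field, there is a randomized algorithm that uses $\tilde O((k+s)mn)$ operations and returns a $(k+s)$-row approximation $B$ such that, with probability at least $0.99$,
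$$\|A-B\|_0\le 100\,\frac{(k+s+1)^2}{s+1}\,\mathrm{OPT}_k .$$

Extra time can be used in place of extra rank.

**Theorem 2.** Let $1\le h\le k$ be integers. Over any field, there is a randomized algorithm that uses $\tilde O(2^hkmn)$ operations and returns a $k$-row approximation $B$ such that, with probability at least $0.99$,
$$\|A-B\|_0\le 201\,\frac{k^2}{h}\,\mathrm{OPT}_k .$$

The polynomial-time guarantees compare as follows. The last line uses $h=\min\{k,\lceil\log_2(2mn)\rceil\}$.

| Source | Output rank | Ratio | Time |
|---|---|---|---|
| [BKW17] | $O(k\log(n/k))$ | $O(k^2\log(n/k))$ | polynomial |
| [SWZ19] | $O(k\log n)$ | $O(k^2\log k)$ | polynomial |
| Theorem 1 | $k$ | $O(k^2)$ | $\tilde O(kmn)$ |
| Theorem 1, $0<\gamma\le1$ | $(1+\gamma)k$ | $O(k/\gamma)$ | $\tilde O(kmn)$ |
| Theorem 2 | $k$ | $O(k+k^2/\log(mn))$ | polynomial |

We know of no earlier polynomial-time $\mathrm{poly}(k)$-approximation of rank $k$, or even of rank $O(k)$.

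Applying Theorem 1 with $\min\{s,k\}$ in place of $s$ gives ratio $O(k+k^2/(s+1))$ for every $s\ge0$. Both terms are necessary under a cryptographic assumption stated in Section 5.

**Theorem 3.** Assume that low-noise LPN is hard. Fix $\varepsilon>0$ and a polynomially bounded integer function $s=s(k)\ge0$ computable in time $\mathrm{poly}(k)$. No randomized polynomial-time algorithm can, for all sufficiently large $k$ and all $A$ over $\mathbb F_2$, return with probability at least $2/3$ a matrix of rank at most $k+s$ and ratio
$$k^{-\varepsilon}\Big(k+\frac{k^2}{s+1}\Big).$$

The term $k$ in Theorem 3 follows from Alekhnovich's argument. The term $k^2/(s+1)$ is new.

Theorem 3 concerns $\mathbb F_2$. Over $\mathbb R$ we show only that ratio $O(k)$ is optimal for row selection (Proposition 10). For constant $k$, the approximation schemes cited above give better ratios than ours.

### The idea

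As in [CGK+17, BKW17, SWZ19], we select random rows and discard the rows that they already explain. Those algorithms select $\Theta(k)$ rows at each of $\log m$ scales. For $\ell_0$ they also lose a factor $k$ by calling an approximate regression routine.

We select one row at a time. We regard a row as explained if it lies exactly in the span of the selected rows on a random set of columns. Solving exactly on random coordinates, and repeating to gain a logarithmic factor, are ideas from decoding [Pra62, BK02].

The new ingredient is to shrink the column sample as rows are removed: when $N$ rows remain, its density is $N/W$, for a parameter $W$. A random remaining row has at most $\mathrm{OPT}_k/N$ corrupted entries in expectation. It therefore has at most $\mathrm{OPT}_k/W$ corrupted entries in the sample in expectation, whatever $N$ is. Because the samples are nested, at most $k$ selected rows can be free of sampled corruptions. This controls the rank. The error is controlled by one spanning inequality that covers all scales at once.

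## 2. The procedure

Write $A_i$ for row $i$ of $A$, and $A_{i,T}$ for its restriction to a set $T$ of columns. The span of the empty set is $\{0\}$. Let $W$ be a positive integer.

**Peel$(W)$.** Give each column $j$ an independent uniform label $z_j\in[W]$. For $N\ge1$, let
$$T_N=\{j: z_j\le N\}.$$
Start with the *pending* rows $P=[m]$ and the *selected* rows $I=\emptyset$. For $N=m,m-1,\dots,1$, perform *round $N$*, which is one of the following two steps.

- **Fit.** Suppose some $i\in P$ satisfies $A_{i,T_N}\in\operatorname{span}\{A_{p,T_N}:p\in I\}$. Take the smallest such $i$, and choose coefficients with $A_{i,T_N}=\sum_{p\in I}\alpha_pA_{p,T_N}$. Set $B_i=\sum_{p\in I}\alpha_pA_p$ and remove $i$ from $P$.
- **Select.** Otherwise, choose $i\in P$ uniformly at random, set $B_i=A_i$, and move $i$ from $P$ to $I$.

At the start of round $N$ we have $|P|=N$. The output $B$ is an $|I|$-row approximation. The choice of coefficients does not affect later rounds, and our bounds hold for every choice.

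**Implementation.** Sort the columns by label, so that every $T_N$ is a prefix. For each pending row, maintain a residual $R_i$, equal to $A_i$ minus a recorded combination of selected rows. Initially $R_i=A_i$.

When row $p$ is selected, $R_p$ is nonzero. Freeze it, and call its first nonzero position a *pivot*. Subtract multiples of $R_p$ from the pending residuals to clear that position.

By induction, pending residuals vanish at all pivots. The frozen residuals span the same space as the selected rows, and their first nonzero positions are distinct. Hence every nonzero vector in this space has its first nonzero entry at a pivot.

It follows that a pending row $i$ can be fitted on $T_N$ if and only if $R_i$ vanishes on $T_N$. Indeed, if $R_i$ were nonzero on this prefix and agreed there with a vector in the span, its first nonzero entry would be at a pivot. When $R_i$ vanishes on $T_N$, we take $B_i=A_i-R_i$.

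Each selection costs $O(mn)$ field operations. Between selections, the rows to fit are found by sorting the residuals by first nonzero position and using a priority queue. So a run that is aborted at its $(r+1)$-st selection costs $\tilde O(rmn)$ operations, for $r\ge1$. As usual in Gaussian elimination, the residual entries and the coefficients are ratios of minors of $A$. This bounds their bit length over $\mathbb Q$.

## 3. Analysis

Fix an optimal matrix $L$ of rank at most $k$. Let
$$E_i=\{j:A_{ij}\ne L_{ij}\},\qquad t=\sum_i|E_i|=\mathrm{OPT}_k,\qquad f_N=\frac1N\sum_{i=1}^m|E_i\cap T_N|.$$
In this section the procedure runs to completion without aborting.

Let $\mathcal G_N$ be the information consisting of $T_m,\dots,T_N$ and the rows removed in rounds $m,\dots,N+1$. It determines whether round $N$ is a selection. Let $\mathcal H_N$ consist of $\mathcal G_N$ and the row removed in round $N$.

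For Theorem 2 we need to allow other selection rules. A rule is *$\beta$-fair* if, in round $N$, it draws the selected row with fresh randomness from a distribution on $P$ that is determined by $\mathcal G_N$ and gives each row probability at most $\beta/N$. The uniform rule is $1$-fair. Everything in this section holds for any $\beta$-fair rule.

### 3.1 The number of selections

Suppose the $\nu$-th selection takes row $p_\nu$ in round $\sigma_\nu$. Call this selection *clean* if $E_{p_\nu}\cap T_{\sigma_\nu}=\emptyset$.

**Lemma 4.** At most $k$ selections are clean.

*Proof.* We show that the rows $L_{p_\nu}$ of the clean selections are linearly independent. Suppose one of them is a combination of earlier ones, $L_{p_\nu}=\sum_\mu\alpha_\mu L_{p_\mu}$.

For $\mu<\nu$ we have $T_{\sigma_\nu}\subseteq T_{\sigma_\mu}$. So every row of $L$ in this relation agrees on $T_{\sigma_\nu}$ with the corresponding row of $A$. Then row $p_\nu$ could have been fitted in round $\sigma_\nu$, and that round would not have been a selection. ∎

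### 3.2 Corruptions in the sample

The pending set depends on the sample, and may be biased toward rows with sampled corruptions. We handle this dependence by optional stopping.

A *stopping round* is a random $\sigma\in[m]\cup\{\bot\}$ such that the event $\{\sigma=N\}$ is determined by $\mathcal H_N$ for each $N$. Expressions evaluated at $\sigma=\bot$, or at a selection that does not occur, are defined to be zero.

**Lemma 5.** For every stopping round $\sigma$ and every column $j$,
$$\mathbb E\Big[\frac{\mathbf 1[j\in T_\sigma]}{\sigma}\Big]\le\frac1W .$$
Consequently $\mathbb E f_\sigma\le t/W$.

*Proof.* Let $X_N=\mathbf 1[j\in T_N]/\min\{N,W\}$. Then $\mathbb EX_m=1/W$.

The rows removed in rounds $m,\dots,N$ depend on the labels only through $T_m,\dots,T_N$. Therefore, conditional on $\mathcal H_N$, the label of a column $j\in T_N$ is uniform on $[\min\{N,W\}]$. For $N\ge2$, this column lies in $T_{N-1}$ with conditional probability $\min\{N-1,W\}/\min\{N,W\}$.

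Thus $X_m,X_{m-1},\dots,X_1$ is a nonnegative martingale with respect to $\mathcal H_m,\dots,\mathcal H_1$. Stop it at round $\sigma$, or at round $1$ if $\sigma=\bot$. Optional stopping gives $\mathbb EX_\sigma\le1/W$. The first claim follows because $1/N\le1/\min\{N,W\}$. Summing over the $t$ pairs $(i,j)$ with $j\in E_i$ gives the second. ∎

Fix a rank budget $r\ge1$, and let $N_i$ be the round in which row $i$ is removed. Define
$$d=\sum_{\nu\le r+1}|E_{p_\nu}\cap T_{\sigma_\nu}|,\qquad
c=\sum_{\nu\le r}\sigma_\nu|E_{p_\nu}|,\qquad
\Gamma=W\sum_{i=1}^m\frac{|E_i\cap T_{N_i}|}{N_i}.$$

**Lemma 6.** We have $\mathbb Ed\le\beta(r+1)t/W$, $\ \mathbb Ec\le\beta rt$, and $\mathbb E\Gamma\le t$.

*Proof.* The event $\{\sigma_\nu=N\}$ is determined by $\mathcal G_N$, so $\sigma_\nu$ is a stopping round. On this event, fairness gives
$$\mathbb E\big[\,|E_{p_\nu}\cap T_N|\ \big|\ \mathcal G_N\big]\le\beta f_N,
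\qquad
\mathbb E\big[\,N|E_{p_\nu}|\ \big|\ \mathcal G_N\big]\le\beta t .$$
Hence each term of $d$ has expectation at most $\beta\,\mathbb Ef_{\sigma_\nu}\le\beta t/W$. Each term of $c$ has expectation at most $\beta t$.

Each $N_i$ is also a stopping round. Summing Lemma 5 over $j\in E_i$ shows that row $i$ contributes at most $|E_i|$ to $\mathbb E\Gamma$. ∎

### 3.3 Spanning after adversarial deletions

Let $v_1,\dots,v_n$ be the columns of $L$. For $D\subseteq[n]$ and $N\ge1$, define
$$u_N(D)=\big|\{j\notin T_N:\ v_j\notin\operatorname{span}\{v_l:l\in T_N\setminus D\}\}\big|.$$
This quantity is nonincreasing in $N$, and it is zero for $N\ge W$.

The next lemma bounds its sum over all scales, even if $D$ is chosen after seeing the labels. The proof combines the coin-flipping argument of Karger, Klein and Tarjan [KKT95] with a union bound over an adversary's decisions. A union bound over the sets $D$ themselves would lose a factor $\log n$.

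**Lemma 7.** With probability at least $19/20$ over the labels,
$$\sum_{N\ge1}u_N(D)\le 8W(k+|D|)\qquad\text{for all }D\subseteq[n].\tag{1}$$
When (1) holds, monotonicity also gives
$$u_N(D)\le \frac{8W(k+|D|)}{N}\qquad\text{for all }D\text{ and }N.\tag{2}$$

*Proof.* A *scan* visits the pairs $(N,j)\in[W]\times[n]$ in increasing lexicographic order. At $(N,j)$ it reveals whether $z_j=N$. It maintains a subspace $V$, initially $\{0\}$.

The pair $(N,j)$ is a *trial* if $z_j\ge N$ and $v_j\notin V$. The trial *succeeds* if $z_j=N$. At each success, the scan either *accepts*, replacing $V$ by $V+\operatorname{span}\{v_j\}$, or *rejects*, leaving $V$ unchanged.

*Scans with fixed decisions.* Let $\ell\ge1$ and $b\in\{\text{accept},\text{reject}\}^\ell$. The *$b$-scan* makes the decisions listed in $b$. It stops at its $\ell$-th success, or when the pairs run out.

In the $b$-scan, whether a pair is a trial is determined by what was revealed earlier. Conditional on that information, a trial $(N,j)$ succeeds with probability $1/(W-N+1)\ge1/W$. Once the scan stops, extend its sequence of trials by independent coins with success probability $1/W$. Let $S$ be the number of successes among the first $8W\ell$ trials of the extended sequence. Then
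$$\mathbb E\,2^{-S}\le\Big(1-\frac1{2W}\Big)^{8W\ell}\le e^{-4\ell}.$$
If the $b$-scan makes more than $8W\ell$ trials, then $S\le\ell-1$. By Markov's inequality, this has probability at most $2^{\ell-1}e^{-4\ell}$. There are $2^\ell$ words of length $\ell$, and
$$\sum_{\ell\ge1}2^\ell\cdot2^{\ell-1}e^{-4\ell}<\frac1{20}.$$
So with probability at least $19/20$, every $b$-scan makes at most $8W|b|$ trials. Assume this event.

*The scan for a set $D$.* Given $D$, consider the scan that accepts a success $(N,j)$ exactly when $j\notin D$, and that runs through all pairs. It accepts at most $k$ times, since each acceptance increases $\dim V$. It rejects at most $|D|$ times. So it has $\ell\le k+|D|$ successes.

Every failed trial $(N,j)$ is followed by a later success. Otherwise $V$ would never change again, and $(z_j,j)$ would itself be a later success. Hence there are no trials if $\ell=0$, and otherwise the last trial is the $\ell$-th success. In the second case, the trials are exactly those of the $b$-scan, where $b$ is the word of decisions made. In both cases there are at most $8W(k+|D|)$ trials.

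Finally, suppose $j$ is counted by $u_N(D)$. Then $z_j>N$. When $(N,j)$ is visited, $V\subseteq\operatorname{span}\{v_l:l\in T_N\setminus D\}$, so $v_j\notin V$. Thus $(N,j)$ is a trial. This proves (1). ∎

### 3.4 The error

The following statement is deterministic.

**Lemma 8.** If (1) holds and the run makes at most $r$ selections, then
$$\|A-B\|_0\le t+c+8W(k+d)+8(k+d+1)\Gamma .$$

*Proof.* Let $D=\bigcup_\nu(E_{p_\nu}\cap T_{\sigma_\nu})$, so that $|D|\le d$. Selected rows have no error.

Consider a row $i$ fitted in round $N=N_i$ as $B_i=\sum_{p\in I}\alpha_pA_p$, where $I$ is the selected set at that time. Put $D_i=E_i\cap T_N$ and
$$w=L_i-\sum_{p\in I}\alpha_pL_p .$$
The vectors $w$ and $A_i-B_i$ agree outside $E_i\cup\bigcup_{p\in I}E_p$. Since the samples are nested, $E_p\cap T_N\subseteq D$ for every $p\in I$. Since $A_i-B_i$ vanishes on $T_N$, the vector $w$ vanishes on $T_N\setminus(D\cup D_i)$.

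We have $w_j=\varphi(v_j)$ for the linear functional $\varphi(x)=x_i-\sum_{p\in I}\alpha_px_p$. So $w_j=0$ whenever $v_j$ is spanned by the columns of $L$ indexed by $T_N\setminus(D\cup D_i)$. Thus $w$ has at most $u_N(D\cup D_i)$ nonzero entries outside $T_N$. All nonzero entries of $A_i-B_i$ lie outside $T_N$, and therefore
$$\|A_i-B_i\|_0\le|E_i|+\sum_{p\in I}|E_p|+u_{N_i}(D\cup D_i).\tag{3}$$

Sum (3) over the fitted rows. The first terms total at most $t$. Fewer than $\sigma_\nu$ rows are fitted after $p_\nu$ is selected, so the second terms total at most $c$.

For the third terms, first consider the rows with $D_i=\emptyset$. Their rounds $N_i$ are distinct, so by (1) they contribute at most
$$\sum_Nu_N(D)\le8W(k+d).$$
For a row with $|D_i|\ge1$, inequality (2) gives
$$u_{N_i}(D\cup D_i)\le\frac{8W(k+d+|D_i|)}{N_i}\le8(k+d+1)\,\frac{W|D_i|}{N_i}.$$
These rows contribute at most $8(k+d+1)\Gamma$ in total. ∎

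## 4. Proofs of Theorems 1 and 2

Both algorithms have a rank budget $r$ and a repetition count $Q$. For each power of two $W=1,2,4,\dots$ up to $16(k+1)mn$, run Peel$(W)$ independently $Q$ times. Abort any run that attempts an $(r+1)$-st selection. Return the matrix of least error among the completed runs, or the zero matrix if there are none.

The output is always an $r$-row approximation, and the cost is $\tilde O(Qrmn)$ operations.

If $t=0$, consider $W=1$. Every $T_N$ equals $[n]$, so the run selects $\operatorname{rank}A\le k$ rows and returns $A$. From now on, assume $t\ge1$.

### Proof of Theorem 1

Take $r=k+s$ and $Q=25$. Since $(r+1)/(s+1)\le k+1$, one of the values tried satisfies
$$\frac{4(r+1)t}{s+1}\le W<\frac{8(r+1)t}{s+1}.$$
Apply Lemma 6 with $\beta=1$. By Markov's inequality, each of the events
$$d\ge s+1,\qquad c>4rt,\qquad\Gamma>4t$$
has probability at most $1/4$. With probability at least $1-\frac34-\frac1{20}=\frac15$, none of them occurs and (1) holds. Consider such a run.

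Suppose it made $r+1=k+s+1$ selections. By Lemma 4, at least $s+1$ of the first $r+1$ would not be clean. Each of these contributes at least $1$ to $d$, contradicting $d\le s$. So the run is not aborted.

Since $k+d\le r$, Lemma 8 gives
$$\begin{aligned}
\|A-B\|_0&\le t+4rt+8Wr+32(r+1)t\\
&\le36(r+1)t+\frac{64(r+1)^2}{s+1}\,t\\
&\le\frac{100(r+1)^2}{s+1}\,t .
\end{aligned}$$
All $25$ runs with this $W$ fail with probability at most $(4/5)^{25}<0.01$. ∎

### Proof of Theorem 2

Take $r=k$ and $Q=25\cdot2^h$. One of the values tried satisfies
$$\frac{8kt}{h}\le W<\frac{16kt}{h}.$$
Put $\theta=h/(2k)\le1/2$. We analyze an *ideal* selection rule that knows $L$, and then compare it with the uniform rule.

*The ideal rule.* In a selection round $N$ with $f_N\le\theta$, the ideal rule chooses uniformly among the pending rows $i$ with $E_i\cap T_N=\emptyset$. There are at least $N-Nf_N\ge(1-\theta)N\ge N/2$ such rows. If $f_N>\theta$, it chooses uniformly from $P$. This rule is $2$-fair.

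Let $\sigma$ be the first round with $f_N>\theta$, or $\bot$ if there is none. By Lemma 5,
$$\theta\Pr[\sigma\ne\bot]\le\mathbb Ef_\sigma\le t/W\le\theta/4 .$$

An *outcome* consists of the labels and the sequence of selected rows. Call an outcome of the ideal process *good* if $\sigma=\bot$, $c\le8kt$, $\Gamma\le4t$, and (1) holds. By Lemmas 6 and 7 and Markov's inequality, good outcomes have total probability at least $1/5$ under the ideal rule.

In a good outcome every selection is clean. So $d=0$, and by Lemma 4 there are at most $k$ selections. Lemma 8 gives
$$\|A-B\|_0\le t+8kt+8Wk+32(k+1)t\le73kt+\frac{128k^2}{h}\,t\le\frac{201k^2}{h}\,t .$$

*Comparison with the uniform rule.* Fix a good outcome. Its labels have the same probability under both rules. Each of its selections has probability $1/N$ under the uniform rule, and at most $1/((1-\theta)N)$ under the ideal rule, where $N$ is the round. There are at most $k$ selections. So the ratio of its uniform probability to its ideal probability is at least
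$$(1-\theta)^k\ge4^{-\theta k}=2^{-h}.$$
Here we used $1-x\ge4^{-x}$ for $0\le x\le1/2$.

An actual run therefore has a good outcome with probability at least $2^{-h}/5$. All $Q$ runs fail with probability at most $e^{-5}<0.01$. ∎

## 5. Lower bounds

### 5.1 Proof of Theorem 3

All matrices in this subsection are over $\mathbb F_2$. A vector or matrix is *$\eta$-sparse random* if its entries are independent and each equals $1$ with probability $\eta$.

**Assumption (low-noise LPN).** Fix any constant $\delta\in(0,1)$ and any polynomially bounded $M=M(k)$, and put $\eta=k^{-1+\delta}$. Let $G\in\mathbb F_2^{M\times k}$, $w\in\mathbb F_2^k$ and $g\in\mathbb F_2^M$ be uniform, and let $e\in\mathbb F_2^M$ be $\eta$-sparse random, all independent. Then no randomized $\mathrm{poly}(k)$-time algorithm distinguishes $(G,Gw+e)$ from $(G,g)$ with non-negligible advantage.

Low-noise assumptions of this kind go back to [Ale03]. Since noise can always be added, this one follows from hardness at the lower rate $(\log^2k)/k$ considered in [BLVW19].

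Put $\rho=k+s+1$, $m=8\rho$ and $n=8m\rho$. We first give two distributions that are far from rank $k+s$.

**Lemma 9.** Let $A$ be either a uniform $m\times n$ matrix, or the product $UV$ of independent uniform matrices $U\in\mathbb F_2^{m\times\rho}$ and $V\in\mathbb F_2^{\rho\times n}$. With probability $1-o(1)$ as $k\to\infty$, every $B$ of rank less than $\rho$ satisfies $\|A-B\|_0\ge mn/32$.

*Proof.* By Hoeffding's inequality, a uniform vector in $\mathbb F_2^m$ is within Hamming distance $m/4$ of a given point with probability at most $e^{-m/8}=e^{-\rho}$.

Let $Y\subseteq\mathbb F_2^m$ be a subspace of dimension $\rho-1$. Call a vector *close* to $Y$ if it is within distance $m/8$ of a point of $Y$.

In the uniform case, the columns of $A$ are independent. Each is close to $Y$ with probability at most $2^{\rho-1}e^{-\rho}\le1/2$.

In the product case, with probability at least $1-(2/e)^\rho$, every $x\ne0$ satisfies $\|Ux\|_0>m/4$. Fix such a $U$. Each point of $Y$ is within distance $m/8$ of at most one of the $2^\rho$ vectors $Ux$. So again the columns of $A$ are independent, and each is close to $Y$ with probability at most $1/2$.

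In both cases, more than $3n/4$ columns are close to $Y$ with probability at most $e^{-n/8}=e^{-m\rho}$. There are at most $2^{m\rho}$ subspaces $Y$. So with probability $1-o(1)$, every $Y$ has at least $n/4$ columns at distance more than $m/8$. Apply this to a subspace $Y$ containing the columns of $B$. ∎

Suppose that an algorithm as in Theorem 3 exists, and let $\alpha=k^{-\varepsilon}(k+k^2/(s+1))$. We may assume $\varepsilon<1$. Set $\delta=\varepsilon/4$ and $\eta=k^{-1+\delta}$. Let $G\in\mathbb F_2^{m\times k}$ and $H\in\mathbb F_2^{k\times n}$ be independent and uniform.

We construct a *planted* distribution with $\alpha\,\mathbb E[\mathrm{OPT}_k]=o(mn)$, and a *null* distribution covered by Lemma 9. We connect them by polynomially many hybrids, such that distinguishing adjacent hybrids solves LPN.

**Case 1: $s+1\le k$.** Here $\alpha\le2k^{2-\varepsilon}/(s+1)$. Let
$$A=GH+\sum_{a=1}^{s+1}x_ay_a^{\mathsf T},$$
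where the vectors $x_a\in\mathbb F_2^m$ and $y_a\in\mathbb F_2^n$ are independent of each other and of $G$ and $H$.

In the null distribution these vectors are uniform, which gives the product distribution of Lemma 9. In the planted distribution they are $\eta$-sparse random. Comparing $A$ with $GH$ then gives $\mathbb E[\mathrm{OPT}_k]\le(s+1)\eta^2mn$, so
$$\alpha\,\mathbb E[\mathrm{OPT}_k]\le2k^{2\delta-\varepsilon}mn=o(mn).$$

Pass from planted to null by making the $2(s+1)$ vectors uniform one at a time. Consider the step that changes $x_a$. Given an LPN challenge $(G,b)$ with $m$ samples, draw $H$ and all the other vectors from their current distributions, and output
$$GH+by_a^{\mathsf T}+\sum_{a'\ne a}x_{a'}y_{a'}^{\mathsf T}.$$
If $b$ is uniform, this is the hybrid with $x_a$ uniform. If $b=Gw+e$, the first two terms equal
$$G(H+wy_a^{\mathsf T})+ey_a^{\mathsf T}.$$
The matrix $H+wy_a^{\mathsf T}$ is uniform and independent of $G$, $e$ and all the sampled vectors. So we obtain exactly the hybrid with $x_a$ sparse.

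The step that changes $y_a$ is the transpose of this argument. It uses a challenge $(H^{\mathsf T},b)$ with $n$ samples.

**Case 2: $s+1>k$.** Here $\alpha\le2k^{1-\varepsilon}$, and we follow [Ale03]. The null distribution is uniform. The planted distribution is $A=GH+E$, where $E$ is $\eta$-sparse random. It satisfies
$$\alpha\,\mathbb E[\mathrm{OPT}_k]\le\alpha\eta mn\le2k^{\delta-\varepsilon}mn=o(mn).$$
Given $G$, the planted columns are independent vectors of the form $Gw+e$. Replace them by uniform columns one at a time. Each step is simulated from a challenge $(G,b)$ by placing $b$ in the column being changed and sampling the other columns.

**The distinguisher.** In either case, run the supposed algorithm on $A$. Accept if its output $B$ has rank at most $k+s$ and $\|A-B\|_0<mn/32$.

Under the planted distribution, Markov's inequality gives $\alpha\,\mathrm{OPT}_k<mn/32$ with probability $1-o(1)$. So we accept with probability at least $2/3-o(1)$. Under the null distribution, Lemma 9 shows that we accept with probability $o(1)$.

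There are at most $n=\mathrm{poly}(k)$ hybrid steps. Embedding the challenge at a uniformly random step gives a polynomial-time LPN distinguisher with at most $n$ samples and advantage $\Omega(1/n)$. This contradicts the assumption. ∎

### 5.2 Row selection over the reals

Theorem 1 with $s=k$ and Theorem 2 with $h=k$ both give ratio $O(k)$. This is unconditionally optimal for row approximations whose number of rows depends only on $k$. The following is a small extension of the $\Omega(k)$ bound that [BKW17] proved for exactly $k$ columns.

**Proposition 10.** For all $k,r\ge1$ and $m\ge2r$, there is a real matrix $A$ with $m$ rows such that $\mathrm{OPT}_k\le m$ and every $r$-row approximation has error at least $(k+1)m/2$.

*Proof.* Let $C$ be an $m\times k$ Cauchy matrix, so that all its square submatrices are nonsingular. Put $A=[\,C\mid I_m\,]$. Comparing with $[\,C\mid0\,]$ gives $\mathrm{OPT}_k\le m$.

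Let $i$ be a row outside the chosen set. Then $A_i-B_i=(x^{\mathsf T}C,\,x^{\mathsf T})$ for some $x$ with $x_i=1$. Let $q=\|x\|_0\ge1$.

If $q\le k$, then $x^{\mathsf T}C$ has at most $q-1$ zero entries, since otherwise a $q\times q$ submatrix of $C$ would be singular. So $\|A_i-B_i\|_0\ge(k-q+1)+q=k+1$. If $q>k$, the same bound is immediate. There are at least $m-r\ge m/2$ such rows. ∎
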